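\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Rigidity of monic PCF endomorphisms]{A short proof of rigidity for monic post-critically finite endomorphisms of $\mathbb{P}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\pow}{\operatorname{Pow}^N_d}
\newcommand{\powm}{\mathsf{P}^N_d}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ph}{\mathcal{B}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{abstract}
Ingram proved that, in characteristic $0$ or $p>d$, there are no families of post-critically finite (PCF) endomorphisms of $\PP^N$ acting as the $d$th power map on a totally invariant hyperplane. We give a proof which needs no resultants, absolute values or Green's functions. Such a map solves one polynomial identity, and the highest-weight part of that identity has only the trivial solution. We also shorten the proof of the accompanying height estimate, and show that the same identity yields Ingram's relative rigidity conjecture over $\CC$.
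\end{abstract}
\maketitle

\section{Introduction}

Requiring every critical orbit of a dynamical system to be finite is a severe constraint, and one expects it to leave little room for deformation. A morphism $f:\PP^N\to\PP^N$ of degree $d\geq 2$ is \emph{post-critically finite} (PCF) if the forward images of its ramification locus involve only finitely many irreducible hypersurfaces. For $N=1$, over $\CC$, the expectation is confirmed by Thurston's theorem~\cite{dh}, according to which the flexible Latt\`es maps form the only families.

In higher dimension, Ingram~\cite{ingram} established rigidity for \emph{monic polynomial maps}, the morphisms which act, in suitable coordinates, as the $d$th power map on a totally invariant hyperplane $H$. Their conjugacy classes make up a subvariety $\powm$ of the moduli space. Let $\pow$ be the space of maps $f=(f_1,\dots,f_N)$ of $\AA^N=\PP^N\setminus H$ with
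\begin{equation}\label{eq:normal}
f_i=x_i^d+\sum_{0<|I|<d}a_{i,I}x^I .
\end{equation}
Over an algebraically closed field, every class in $\powm$ has a representative in $\pow$. Indeed, conjugating by a homothety makes the common leading coefficient $1$, and a translation moves a fixed point to the origin. A fixed point exists because the closures of the $N$ hypersurfaces $f_i=x_i$ meet in $\PP^N$, but not on $H$.

Write $J_f=d^{-N}\det(\partial f_i/\partial x_j)$ and $C_f=\{J_f=0\}\subseteq\AA^N$. Since $H$ is fixed, $f$ is PCF exactly when
\[V_f=f(C_f)\cup f^2(C_f)\cup\cdots\]
is a hypersurface, made up of finitely many of these images. Our main purpose is to give a simple proof of \cite[Theorem~1.1]{ingram}, in the following form.

\begin{theorem}\label{th:rigidity}
Let $k$ be an algebraically closed field in which $d!\neq 0$. For each $\delta$, only finitely many $f\in\pow(k)$ are PCF with $\deg V_f\leq\delta$, and their coefficients are integral over the image of $\ZZ[1/d!]$ in $k$. In particular, the PCF locus in $\powm(k)$ is a countable union of $0$-dimensional subvarieties.
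\end{theorem}

Taking for $k$ the algebraic closure of a function field, we see that a family whose generic member is PCF is isotrivial. The integrality statement also contains \cite[Theorem~1.6]{ingram}.

\begin{corollary}\label{cor:goodred}
A PCF monic polynomial map of degree $d$, over a non-archimedean local field of residue characteristic $0$ or $p>d$, has potentially good reduction.
\end{corollary}

The proof in \cite{ingram} pushes divisors forward with Macaulay resultants, and shows that $f\mapsto f_*(C_f)$ is a morphism of weighted projective spaces. It then builds a non-archimedean Green's function on divisors, estimates its value at $C_f$, and applies the estimate at each place of a function field. We pull back an equation of $V_f$ instead, and we do so only once. The result is an identity
\begin{equation}\label{eq:main}
(F\circ f)^2=J_f\,F\,G,
\end{equation}
which we regard as a system of equations in the coefficients of $f$, $F$ and $G$ together. Treating $F$ as an unknown spares us from computing or estimating it in terms of $f$. For the natural weights, the highest-weight part of the system is obtained by replacing $F$, on the left only, with its leading monomial. That system has only the trivial solution, so \eqref{eq:main} has finitely many solutions by the Nullstellensatz. The step which we retain from \cite{ingram} is the count of ramification in its Lemma~2.4. We prove this afresh in Lemma~\ref{lem:count}, from the product rule.

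The same idea removes the resultants from the second main result of \cite{ingram}, which compares a weighted Weil height on $\pow$ with the escape rate of the critical locus. The definitions, recalled in Section~\ref{sec:global}, are those of \cite{ingram}. Here we keep Ingram's local-to-global plan, but treat all places at once.

\begin{theorem}\label{th:heights}
The difference $h_{\mathrm{crit}}-h_{\mathrm{Weil}}$ is bounded on $\pow(\overline{\QQ})$. Consequently $h_{\mathrm{Weil}}$ is bounded on the PCF maps in $\pow(\overline{\QQ})$.
\end{theorem}

When $N=1$, algebraic proofs of cases of rigidity were given by Epstein~\cite{epstein}, Ingram~\cite{pcfpoly}, Levy~\cite{levy} and Silverman~\cite{silverman}. The closest to our argument are Levy's and the Gr\"obner degeneration recently used by Ingram~\cite{charp}, and the idea of passing to highest-weight parts should be credited to them. Both work in one variable, with the orbit relations $f^m(c)=f^n(c)$ of individual critical points, for which \eqref{eq:main} is our substitute. For $N\geq2$, Gauthier, Taflin and Vigny~\cite{gtv} have shown that PCF maps are not Zariski dense among all endomorphisms, a statement which does not rule out families.

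Finally, over $\CC$ the method does not depend on the map at infinity. A \emph{regular polynomial endomorphism} is an endomorphism of $\PP^N$ with a marked totally invariant hyperplane $H$. The next theorem is \cite[Conjecture~1.8]{ingram}, for which we know of no earlier proof. The case of maps $x\mapsto Ax^d+b$ is treated in \cite{mincrit}.

\begin{theorem}\label{th:relative}
Let $\varphi$ be an endomorphism of $\PP^{N-1}_\CC$ of degree $d\geq 2$. Up to conjugacy, only countably many PCF regular polynomial endomorphisms $f$ of $\PP^N_\CC$ have $f|_H$ conjugate to $\varphi$. Hence every family of such maps over an irreducible curve is constant in moduli.
\end{theorem}

Section~\ref{sec:space} contains the entire proof of Theorem~\ref{th:rigidity} and Corollary~\ref{cor:goodred}. The local estimates for Theorem~\ref{th:heights} occupy Section~\ref{sec:local}, and are summed in Section~\ref{sec:global}. Section~\ref{sec:fibres}, which depends only on Section~\ref{sec:space}, proves Theorem~\ref{th:relative}.

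\section{The PCF locus in $\pow$}\label{sec:space}

Let $R=\ZZ[1/d!]$, and let $k$ be an algebraically closed field over $R$. The \emph{leading form} of a non-zero polynomial in $x_1,\dots,x_N$ is its homogeneous part of highest degree. We call the polynomial \emph{monic} if this form is a monomial with coefficient $1$. Leading forms multiply, so every factor of a monic polynomial over $k$ is monic up to a scalar. For $f\in\pow(k)$, the Jacobian $J_f$ is monic with leading form $(x_1\cdots x_N)^{d-1}$. If $F$ is monic with leading form $M$, then $F\circ f$ is monic with leading form $M^d$.

\begin{lemma}\label{lem:identity}
Let $f\in\pow(k)$. Each $f^j(C_f)$ is a hypersurface with a monic reduced equation. If $f$ is PCF, then \eqref{eq:main} holds for some monic $F$ and $G$ with $\deg F=N(d-1)\deg V_f$.
\end{lemma}

\begin{proof}
A hypersurface has a monic reduced equation exactly when its closure meets $H$ inside $Z=H\cap\{x_1\cdots x_N=0\}$. This is true of $C_f$. The property passes to images because $f$ is finite, $f^{-1}(H)=H$ and $f(Z)=Z$.

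If $f$ is PCF, it follows that $V_f$ has a monic reduced equation $Q$. The polynomial $Q\circ f$ vanishes on both $V_f$ and $C_f$, so it is divisible by $Q$ and by each irreducible factor of $J_f$. Put $F=Q^{N(d-1)}$. As $\deg J_f=N(d-1)$, both $F$ and $J_f$ divide $F\circ f$, and we take $G=(F\circ f)^2/(J_fF)$.
\end{proof}

\begin{lemma}\label{lem:count}
If $f\in\pow(k)$ and $J_f$ divides $M\circ f$ for a monomial $M$, then $f=(x_1^d,\dots,x_N^d)$.
\end{lemma}

\begin{proof}
Let $\partial P$ be $d^{-N}$ times the Jacobian determinant of $(P,f_2,\dots,f_N)$, so that $\partial$ is a derivation and $\partial f_1=J_f$. Write $f_1=\prod q^{e_q}$, with the $q$ distinct, monic and irreducible. Each $q$ has leading form $x_1^{m_q}$, and the integers $1\leq e_q,m_q\leq d$ are non-zero in $k$. The leading form of $\partial q$ is $(m_q/d)\,x_1^{m_q-1}(x_2\cdots x_N)^{d-1}$, which is not divisible by $x_1^{m_q}$, so $q\nmid\partial q$. If $f_1=q^{e_q}g$, then
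\[J_f=q^{e_q-1}(e_q\,g\,\partial q+q\,\partial g),\]
and so $q$ divides $J_f$ exactly $e_q-1$ times.

By hypothesis, any other irreducible factor of $J_f$ divides one of $f_2,\dots,f_N$, and so its leading form does not involve $x_1$. The exponent of $x_1$ in the leading form of $J_f$ is therefore
\[d-1=\sum_q(e_q-1)m_q=d-\sum_q m_q .\]
Thus $\sum m_q=1$, that is, $f_1=(x_1+b)^d$ with $b\in k$. Since $f_1(0)=0$ we have $b=0$. The other coordinates are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
By Lemma~\ref{lem:identity}, each PCF map with $\deg V_f\leq \delta$ gives a solution of \eqref{eq:main}, with finitely many possibilities for the leading monomials $M$ of $F$ and $M'$ of $G$. Fix one such pair, and let $n=\deg M$. Take $f$ as in \eqref{eq:normal} and
\begin{equation}\label{eq:generic}
F=M+\sum_{|I|<\deg M}b_Ix^I,\qquad G=M'+\sum_{|I|<\deg M'}c_Ix^I,
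\end{equation}
where the coefficients are now the variables of a polynomial ring $S=R[a_{i,I},b_I,c_I]$. Let $E_I\in S$ be the coefficient of $x^I$ in $(F\circ f)^2-J_fFG$. It suffices to show that the quotient of $S$ by all the $E_I$ is a finitely generated $R$-module. For then this ring has only finitely many homomorphisms to $k$, and its elements are integral over $R$.

Give each $x_i$ weight $1$, and give $a_{i,I}$, $b_I$ and $c_I$ the positive weights $d-|I|$, $\deg M-|I|$ and $\deg M'-|I|$. Each of $f_i$, $J_f$, $F$ and $G$ is then homogeneous, of weight equal to its degree in $x$. So $J_fFG$ and $(M\circ f)^2$ are homogeneous of weight $2dn$. On the other hand, a term $b_Ix^I$ of $F$ contributes to $F\circ f$ in weight
\[(n-|I|)+d|I|<dn,\]
because $d\geq2$. Hence, if $E_I^0$ denotes the coefficient of $x^I$ in $(M\circ f)^2-J_fFG$, then $E_I^0$ is homogeneous of weight $2dn-|I|$, and every term of $E_I-E_I^0$ has smaller weight.

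At a common zero of the $E_I^0$, in any algebraically closed field over $R$, we have
\begin{equation}\label{eq:top}
(M\circ f)^2=J_f\,F\,G.
\end{equation}
By Lemma~\ref{lem:count}, $f$ is the power map. Then $F$ and $G$ divide a monomial, so $F=M$ and $G=M'$. In other words, all the variables of $S$ vanish. They therefore lie in every prime containing the $E_I^0$, and so each has a power in the ideal generated by the $E_I^0$.

It follows that there is a $w_0$ such that every monomial of $S$ of weight $w>w_0$ can be written as $\sum P_IE_I^0$, with each $P_I$ homogeneous of weight $w-(2dn-|I|)$. Modulo the $E_I$ this monomial equals $\sum P_I(E_I^0-E_I)$, all of whose terms have weight less than $w$. By induction, the quotient is spanned over $R$ by the finitely many monomials of weight at most $w_0$.

The assertion about $\powm$ follows by taking the union over $\delta$ of the images of these finite sets.
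\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:goodred}]
Conjugate the map into the form \eqref{eq:normal} over the algebraic closure. As $d!$ is a unit of the valuation ring, the coefficients are integral by Theorem~\ref{th:rigidity}. The reduced map again has the form \eqref{eq:normal}, so it is a morphism of degree $d$.
\end{proof}

\section{Archimedean and non-archimedean places}\label{sec:local}

In this section $K$ is $\CC$ or $\CC_p$, with $p$ any prime, and $f\in\pow(K)$. For a positive integer $m$, let $\br{m}$ be $m$ over $\CC$ and $1$ over $\CC_p$. We write $X\ll_nY$ to mean that $X\leq\br{2n}^cY$, with $c$ depending only on $N$ and $d$.

For a monic polynomial $P=\sum b_Ix^I$ of degree $m$, set
\[\rho(P)=\max_{|I|<m}|b_I|^{1/(m-|I|)},\qquad\text{and let}\qquad\rho(f)=\max_i\rho(f_i).\]
Let $\|x\|=\max|x_i|$. We call $x\in K^N$ \emph{balanced} if $|x_i|=\|x\|$ for all $i$, and \emph{$n$-balanced} if $\br{2}|x_i|^n\geq\|x\|^n$ for all $i$. For a hypersurface $D$, let $r(D)$ be the supremum of $\|x\|$ over the balanced points of $D$. In affine coordinates, the local heights of \cite{ingram} are
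\[\ph(f)=\log^+\rho(f),\qquad\lambda(D)=\log^+r(D),\qquad
\lambda_{\mathrm{crit}}(f)=\lim_{j\to\infty}d^{-j}\lambda(f^j(C_f)).\]
The existence of the limit is part of Lemma~\ref{lem:escape} below.

\begin{lemma}\label{lem:cauchy}
Let $D=\{P=0\}$, with $P$ monic and $1\leq\deg P\leq n$. Then $\rho(P)\ll_n r(D)$, and $\|x\|\ll_n\rho(P)$ for every $n$-balanced $x\in D$. In particular, $r(D)\ll_n\rho(P)$.
\end{lemma}

\begin{proof}
Let $m=\deg P$, and let $P_j$ be the homogeneous part of $P$ of degree $m-j$. If $|\beta_1|=\cdots=|\beta_N|=1$, then $P(t\beta)=\sum P_j(\beta)t^{m-j}$ has leading coefficient of absolute value $1$, and its roots satisfy $|t|\leq r(D)$. So $|P_j(\beta)|\leq\br{m}^jr(D)^j$. Each coefficient of $P_j$ is bounded by $\sup_\beta|P_j(\beta)|$: over $\CC$ this is Cauchy's inequality, and over $\CC_p$ it holds because the residue field is infinite. Hence $\rho(P)\leq\br{m}r(D)$.

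At an $n$-balanced point $x\in D$, the leading monomial of $P$ has absolute value at least $\|x\|^m/\br{2}$, and is cancelled by at most $m^N$ lower terms. So $\|x\|^m\leq\br{2m^N}\rho(P)^j\|x\|^{m-j}$ for some $1\leq j\leq m$, whence $\|x\|\leq\br{2m^N}\rho(P)$.
\end{proof}

\begin{lemma}\label{lem:step}
If $D$ and $f(D)$ are hypersurfaces with monic equations of degree at most $n$, then
\[r(f(D))\ll_n\max\{r(D),\rho(f)\}^d\quad\text{and}\quad r(D)^d\ll_n\max\{r(f(D)),\rho(f)^d\}.\]
\end{lemma}

\begin{proof}
Let $x\in D$ and $y=f(x)$, and suppose that one of $x$, $y$ is balanced. It is enough to bound $\|y\|$ by the first maximum and $\|x\|^d$ by the second. If $\|x\|\leq\br{4nd^N}\rho(f)$, then both are $\ll_n\rho(f)^d$. Otherwise, since $f_i$ has at most $d^N$ lower terms,
\[|y_i-x_i^d|\leq\br{d^N}\rho(f)\|x\|^{d-1}<\|x\|^d/\br{4n}\qquad\text{for all }i.\]
Over $\CC_p$, this shows that $\|y\|=\|x\|^d$ and that both points are balanced. Over $\CC$, put $\varepsilon=1/(4n)$, so that $\|y\|/\|x\|^d$ lies between $1-\varepsilon$ and $1+\varepsilon$. If $x$ is balanced, then $|y_i|/\|y\|\geq(1-\varepsilon)/(1+\varepsilon)\geq1-2\varepsilon$. If $y$ is balanced, then $|x_i|/\|x\|\geq|x_i|^d/\|x\|^d\geq1-2\varepsilon$. As $(1-2\varepsilon)^n\geq1/2$, both points are $n$-balanced. Over either field, Lemma~\ref{lem:cauchy} now gives
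\[\|y\|\ll_n\|x\|^d\ll_nr(D)^d\quad\text{and}\quad\|x\|^d\ll_n\|y\|\ll_nr(f(D)).\qedhere\]
\end{proof}

Some care with the degree is needed over $\CC$. In the preprint version of \cite{ingram}, Lemma~4.1 asserts that $\lambda(D)$ grows by at most $\log s$ if the points $t\beta$ with $|\beta_i|=1$ are replaced by those with $s^{-1}\leq|\beta_i|\leq s$. For the curve $x_2^n=x_1^{n-1}$, however, it grows by $(2n-1)\log s$. We have therefore allowed errors logarithmic in the degree, as is done in \cite{mincrit}. They will do no harm.

\begin{lemma}\label{lem:start}
There is a $\kappa\geq1$, depending only on $N$, $d$ and $K$, such that
\[r(C_f)\leq\kappa\rho(f)\quad\text{and}\quad\rho(f)^d\leq\kappa\,r(f(C_f)).\]
If $K=\CC_p$ with $p>d$, we may take $\kappa=1$.
\end{lemma}

\begin{proof}
The coefficient of $x^I$ in $J_f$ is a homogeneous element of $R[a_{i,I}]$ of weight $\deg J_f-|I|$. So $\rho(J_f)$ is at most a constant times $\rho(f)$, and the first bound follows from Lemma~\ref{lem:cauchy}.

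For the second, let $F$ be the $N(d-1)$th power of the monic reduced equation of $f(C_f)$. Then $F\circ f=J_fG$ with $G$ monic. By the projection formula,
\begin{equation}\label{eq:degree}
\deg f^j(C_f)\leq N(d-1)d^{(N-1)j}\qquad(j\geq0),
\end{equation}
so the leading monomials of $F$ and $G$ range over a finite set. Fix them, and form the ring $S$ as in \eqref{eq:generic}, but multiply the weights of the $b_I$ by $d$. The coefficients of $F\circ f-J_fG$ now generate a homogeneous ideal $\mathfrak{a}\subseteq S$. By Lemma~\ref{lem:count}, all the variables vanish at any common zero of $\mathfrak{a}$ and the $b_I$ in an algebraically closed field over $R$. So each variable $u$, of weight $w$ say, satisfies a congruence
\[u^e\equiv\sum b_IP_I\pmod{\mathfrak{a}},\]
with $e\geq1$ and each summand homogeneous of weight $ew$.

Return to the given $f$, $F$ and $G$, and set $s=\max\{\rho(f),\rho(G)\}$ and $t=\rho(F)^{1/d}$. If $s>t$, choose $u$ with $|u|=s^w$. Every monomial on the right of the congruence contains some $b_I$, and so has absolute value at most $ts^{ew-1}$. Thus $s^{ew}\leq\kappa'ts^{ew-1}$ for a constant $\kappa'\geq1$. Whether or not $s>t$, we obtain $\rho(f)\leq s\leq\kappa'\rho(F)^{1/d}$, and Lemma~\ref{lem:cauchy} gives the second bound.

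Over $\CC_p$ the only constants incurred are absolute values of elements of $R$, and these are at most $1$ when $p>d$.
\end{proof}

\begin{lemma}\label{lem:escape}
The limit $\lambda_{\mathrm{crit}}(f)$ exists, and $|\lambda_{\mathrm{crit}}(f)-\ph(f)|$ is bounded in terms of $N$, $d$ and $K$. If $K=\CC_p$ with $p>d$, then $\lambda_{\mathrm{crit}}(f)=\ph(f)$.
\end{lemma}

\begin{proof}
Put $\lambda_j=\lambda(f^j(C_f))$ and $B=\ph(f)$. By \eqref{eq:degree} and Lemmas~\ref{lem:step} and~\ref{lem:start}, there is a constant $c\geq0$, equal to $0$ over $\CC_p$ with $p>d$, such that $\lambda_0\leq B+c$, $\lambda_1\geq dB-c$, and
\begin{equation}\label{eq:recursion}
\lambda_{j}\leq d\max\{\lambda_{j-1},B\}+cj,\qquad
d\lambda_{j-1}\leq\max\{\lambda_{j},dB\}+cj\qquad(j\geq1).
\end{equation}
Let $s_j=c\sum_{i=1}^jid^{-i}\leq2c$. By the first inequality, the sequence $d^{-j}\max\{\lambda_j,B\}-s_j$ is non-increasing. It is bounded below, so $d^{-j}\lambda_j$ converges, and the limit is at most $B+3c$.

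It remains to show that the limit is at least $B-4c$, for which we may assume $B>4c$. We claim that $\lambda_j\geq d^j(B-s_j)$ for $j\geq1$. This holds for $j=1$. If $j\geq2$ and it holds for $j-1$, then the second inequality in \eqref{eq:recursion} gives
\[\max\{\lambda_j,dB\}\geq d^j(B-s_j)\geq 2d(B-2c)>dB.\]
So the maximum is $\lambda_j$, which proves the claim.
\end{proof}

\section{Global heights}\label{sec:global}

Let $f\in\pow(L)$, with $L$ a number field. Each place $v$ of $L$ comes from an embedding in $\CC$ or some $\CC_p$, and we mark the corresponding local heights with a subscript. With $n_v=[L_v:\QQ_v]/[L:\QQ]$, the heights of \cite{ingram} are
\[h_{\mathrm{Weil}}(f)=\sum_vn_v\ph_v(f)\quad\text{and}\quad h_{\mathrm{crit}}(f)=\sum_vn_v\lambda_{\mathrm{crit},v}(f).\]

\begin{proof}[Proof of Theorem~\ref{th:heights}]
By Lemma~\ref{lem:escape}, the two sums agree term by term, except at places above $\infty$ or above a prime $p\leq d$. There the local heights differ by an amount bounded in terms of $N$ and $d$. The $n_v$ above any one place of $\QQ$ add up to $1$, which proves the first claim. If $f$ is PCF, then the sequence $f^j(C_f)$ takes finitely many values, so every $\lambda_{\mathrm{crit},v}(f)$ is $0$. This proves the second.
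\end{proof}

\section{Other maps at infinity}\label{sec:fibres}

We now work over $\CC$. Let $h=(h_1,\dots,h_N)$ be forms of degree $d$, with no common zero but the origin, which define $\varphi$. The normalization in the introduction conjugates each map in Theorem~\ref{th:relative} to one of the form
\begin{equation}\label{eq:general}
f=h+(\text{terms of lower degree}),\qquad f(0)=0.
\end{equation}
The leading form of $J_f$ is then $J_h\neq0$. All that we need is a replacement for Lemma~\ref{lem:count}. It comes from the classical principle that vector fields tangent to a discriminant can be lifted, which goes back at least to Arnold~\cite{arnold}. See \cite{bo} for a related use of Euler fields to detect homogeneity.

\begin{lemma}\label{lem:euler}
If $f$ is as in \eqref{eq:general} and $J_f$ divides $M\circ f$ for a non-zero form $M$, then $f=h$.
\end{lemma}

\begin{proof}
The hypersurface $f(C_f)$ is a union of components of the cone $M=0$, so the Euler field $\sum y_i\,\partial/\partial y_i$ is tangent to it. The lift of this field by $f$ is the rational vector field $\xi=(Df)^{-1}f$, which is regular off $C_f$. Near a general point of any component of $C_f$, and near its image, there are analytic coordinates $u$ and $w$ in which the finite map $f$ is $w=(u_1^e,u_2,\dots,u_N)$, with $f(C_f)$ given by $w_1=0$. By tangency, the Euler field is a holomorphic combination of $w_1\partial/\partial w_1$ and the $\partial/\partial w_i$ with $i>1$. These lift to $e^{-1}u_1\partial/\partial u_1$ and $\partial/\partial u_i$. So $\xi$ has no polar divisor, and its entries are polynomials.

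By Cramer's rule, $\det(Df)\,\xi=\adj(Df)f$. The part of highest degree on the right is $\adj(Dh)h$, which equals $\det(Dh)\,x/d$ by Euler's identity. Hence $\xi=(x-b)/d$ for some $b\in\CC^N$. This says that $g(x)=f(x+b)$ satisfies $(Dg)x=d\cdot g$, so $g$ is homogeneous of degree $d$, and $g=h$. Finally $h(-b)=f(0)=0$ forces $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relative}]
Let $f$ be a PCF map of the form \eqref{eq:general}. As in Lemma~\ref{lem:identity}, the identity \eqref{eq:main} holds with $F$ a power of the reduced equation of $V_f$. The closure of $V_f$ meets $H$ in $\bigcup_{j\geq1}\varphi^j(\{J_h=0\})$, which does not depend on $f$. So, after scaling $F$, its leading form $M$ is a product of powers of finitely many fixed irreducible forms. This leaves countably many possibilities for $M$, and the leading form $M'$ of $G$ is determined by $(M\circ h)^2=J_hMM'$.

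Fix $M$ and $M'$, and repeat the proof of Theorem~\ref{th:rigidity} with $\CC$ in place of $R$. By the Nullstellensatz, the only thing to check is that \eqref{eq:top} has no complex solution other than $(f,F,G)=(h,M,M')$. Lemma~\ref{lem:euler} gives $f=h$, and then $F$ and $G$ divide the non-zero form $(M\circ h)^2$, so they are themselves forms. Thus each $M$ accounts for finitely many $f$.

The last assertion holds because a non-constant morphism from an irreducible complex curve has uncountable image.
\end{proof}

\end{document}
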